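\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\MOD}{\mathsf{MOD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Bounds for Read-Once Parity Branching Programs\\ Computing Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that read-once parity branching programs for majority require size $\Omega(n^2)$, which is optimal. More generally, we determine the complexity of every non-constant symmetric function in this model: it is $\Theta(nr)$, where $r$ is the order of the shortest linear recurrence satisfied by the values of the function. When $r\to\infty$ and $r=o(n)$, the optimal number of edges labeled by literals is $(1\pm o(1))nr$. Volk recently proved a lower bound of $\Omega(n^2/\log^2 n)$ for an explicit function by a reduction to algebraic circuits. Our bounds cannot be obtained that way, since symmetric functions have circuits of nearly linear size.
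\end{abstract}

\section{Introduction}

The obvious way to compute the majority of $n$ bits in one pass is to maintain a counter. This gives a branching program of quadratic size, and a program that cannot use cancellations can do no better. Markov \cite{Markov62} proved that a monotone nondeterministic branching program for the threshold-$k$ function has at least $k(n-k+1)$ edges labeled by variables. Optimal deterministic read-once programs for symmetric functions were described by Wegener \cite{Wegener84}.

Once paths may cancel one another, the question belongs to algebraic complexity. There, quadratic lower bounds are known for homogeneous and for layered algebraic branching programs \cite{Kumar19, CKSV22}, and nearly quadratic ones for syntactically multilinear circuits computing polynomials of full rank \cite{RSY08, AKV20}. The former arguments lose most of their strength when edges may skip layers. The latter say nothing about symmetric functions, whose rank under any partition of the variables is at most $n/2+1$.

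We show that for read-once programs the counter is optimal up to a constant factor, even if the program uses cancellations, skips variables, and reads the variables in different orders on different paths.

\subsection{Read-Once Parity Branching Programs and Symmetric Functions}

We use the same model as \cite{Juk12, Volk26}.

\begin{definition}
\label{def:bp}
A read-once parity branching program ($\oplus$-BP) consists of a directed acyclic multigraph, two distinguished vertices $s$ and $t$, and a label $0$, $1$, $x_i$ or $\neg x_i$ on each edge. An edge labeled $x_i$ or $\neg x_i$ is a \emph{test} of $x_i$, and no $s\to t$ path may test a variable twice. The output on $x$ is the parity of the number of $s\to t$ paths whose labels all evaluate to $1$. The \emph{size} is the total number of edges.
\end{definition}

Jukna \cite[Research Problem 16.14]{Juk12} asked for exponential lower bounds in this model. For a long time the record was the $\Omega(n^{3/2}/\log n)$ bound given by Ne\v{c}iporuk's method \cite{KW93}. Volk \cite{Volk26} observed that a read-once $\oplus$-BP is a syntactically multilinear algebraic branching program over $\F_2$. He deduced from the circuit lower bound of \cite{AKV20} a bound of $\Omega(n^2/\log^2 n)$ for a function in $\mathsf{P}$ that counts non-crossing matchings. For \emph{layered} programs he obtained $\Omega(n^2)$ for an elementary symmetric polynomial, using \cite{CKSV22, Orzel25}.

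Since then, superpolynomial lower bounds for general arithmetic circuits have been announced (see the account in \cite{NC26}). Any such bound for a multilinear polynomial over $\F_2$ carries over to read-once $\oplus$-BPs by Volk's observation. We do not use these results, and we do not solve Jukna's problem. Our improvement is in another direction: we obtain \emph{optimal} bounds, for a whole class of basic functions. No circuit lower bound can give them, because these functions have syntactically multilinear circuits of size $\tilde{O}(n)$ (Section~\ref{sec:relax}).

Let $f:\set{0,1}^n\to\F_2$ be symmetric, and let $v_i$ be its value on inputs of Hamming weight $i$. The \emph{order} $r(f)$ is the least $r$ for which there are $c_0,\ldots,c_r\in\F_2$, not all zero, such that
\begin{equation}
\label{eq:rec}
c_0v_i+c_1v_{i+1}+\cdots+c_rv_{i+r}=0\qquad\text{for all } 0\le i\le n-r.
\end{equation}
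Counting equations and unknowns gives $r(f)\le n/2+1$. For $1\le k\le n$, the threshold-$k$ function, the exactly-$k$ function and the elementary symmetric polynomial of degree $k$ all have order $\min(k,n-k)+1$ (Claim~\ref{cl:examples}). The following is our main theorem.

\begin{theorem}
\label{thm:main}
For every non-constant symmetric function $f$ on $n$ variables, the minimum size of a read-once $\oplus$-BP computing $f$ is $\Theta(n\cdot r(f))$. The lower bound holds even if only tests are counted. Moreover, every such program has $\Omega(r(f)^2)$ vertices.

In particular, majority requires $\Theta(n^2)$ edges and $\Theta(n^2)$ vertices.
\end{theorem}

The implied constants are absolute. Thus the logarithmic loss in Volk's first bound and the layering assumption in his second can be removed simultaneously. In most of the range of $r$ we also find the leading constant. Let $L(f)$ be the minimum number of tests in a read-once $\oplus$-BP for $f$, and let $\MOD_k$ accept the inputs whose weight is divisible by $k$.

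\begin{theorem}
\label{thm:constant}
Let $f$ be a symmetric function on $n$ variables of order $r$, where $r\to\infty$.
\begin{enumerate}
\item $(1-o(1))\cdot\frac r2\left(n-\frac r2\right)\le L(f)\le r(n-r+2)$.
\item If $r=o(n)$, then $L(f)=(1\pm o(1))\,nr$.
\item If $f=\MOD_k$ with $k\le n/3$ odd, then $L(f)=(1\pm o(1))\,k(n-k)$.
\end{enumerate}
\end{theorem}

For threshold functions the lower bound depends only on the zero pattern of the function being computed. We state this for read-once programs over an arbitrary field (Definition~\ref{def:abp}).

\begin{theorem}
\label{thm:support}
Let $\F$ be a field and $1\le k\le n$. Suppose that $f:\set{0,1}^n\to\F$, not necessarily symmetric, is zero on all inputs of weight less than $k$ and nonzero on all inputs of weight $k$. Then every read-once program over $\F$ computing $f$ has $\Omega(k(n-k+1))$ tests.
\end{theorem}

For example, let $p$ be any prime, and let a program as in Definition~\ref{def:bp} accept when the number of consistent paths is not divisible by $p$. Taking $\F=\F_p$ shows that majority still requires size $\Omega(n^2)$.

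\subsection{Technique}

A set of $w$ vertices that cuts a program writes the function as a sum of $w$ products. At a common zero of all the factors, the function has a singular point. The idea of bounding $w$ through singular points is taken from Kumar \cite{Kumar19} and Chatterjee, Kumar, She and Volk \cite{CKSV22}.

An unlayered program need not have many disjoint cuts. We create them by taking the derivative with respect to a small random set $Y$ of variables. The only paths that contribute are those that test all of $Y$, and the read-once condition sorts the tests of $Y$ into $|Y|$ disjoint cuts. In expectation these tests are a $|Y|/n$ fraction of all tests. Hence a lower bound of $w$ on most of the cuts gives a lower bound of about $nw$ on the program, however small $Y$ is. This is done in Section~\ref{sec:cuts}.

In Section~\ref{sec:symmetric} we view a symmetric function as a linear functional on binary forms, as in Sylvester's theory of apolarity. A common zero of the $2w$ factors in $(\PP^1)^n$ then yields a recurrence of order $2w$. This proves Theorem~\ref{thm:main}.

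To avoid losing the factor of $2$, in Section~\ref{sec:support} we set only one factor of each product to zero. This gives a cycle of known class inside the hypersurface defined by the function. (Subvarieties of hypersurfaces were used for branching program lower bounds in \cite{GGIL22}.) We degenerate the cycle under a torus action and read off a rational polynomial of degree $w$ that vanishes on a slice of the cube, which turns out to be impossible.

\section{From Branching Programs to Sums of Products}
\label{sec:cuts}

From now on $\F$ is an arbitrary field and $K$ is its algebraic closure.

\begin{definition}
\label{def:abp}
A read-once program over $\F$ is as in Definition~\ref{def:bp}, except that each label is either a constant in $\F$ or a test $\alpha+\beta x_i$ with $\alpha,\beta\in\F$ and $\beta\ne0$. The weight of a path is the product of its labels. The program computes the function $\set{0,1}^n\to\F$ given by the sum of the weights of the $s\to t$ paths.
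\end{definition}

For $\F=\F_2$ this is Definition~\ref{def:bp}, with $\neg x_i=1+x_i$. We say that a function $F$ on $m$ variables is a \emph{sum of $w$ products} if
\begin{equation}
\label{eq:sop}
F(x)=\sum_{i=1}^w g_i(x_{A_i})\cdot h_i(x_{[m]\setminus A_i})
\end{equation}
for some sets $A_i\subseteq[m]$ and arbitrary functions $g_i,h_i$. The $2w$ sets $A_i$ and $[m]\setminus A_i$ are the \emph{sides}. The zero function is a sum of $0$ products.

Let $\Delta_i f=f|_{x_i=1}-f|_{x_i=0}$. For $Y\subseteq[n]$, let $\Delta_Yf$ be the function of the variables outside $Y$ obtained by applying $\Delta_i$ for every $i\in Y$. For a vertex $u$ of a program, let $P_u$ be the set of variables that are tested on at least one $s\to u$ path.

\begin{lemma}
\label{lem:cut}
Consider a read-once program computing $f$, a set $Y\subseteq[n]$, and $1\le j\le|Y|$. Let $C_j$ be the set of vertices $u$ such that $|P_u\cap Y|=j$ and some test of a variable in $Y$ enters $u$. Then $\Delta_Yf$ is a sum of $|C_j|$ products, whose sides are $P_u\setminus Y$ and $([n]\setminus P_u)\setminus Y$ for $u\in C_j$.
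\end{lemma}

\begin{proof}
Call an $s\to t$ path \emph{full} if it tests every variable of $Y$. The operator $\Delta_Y$ annihilates the weight of any other path. In the weight of a full path, it replaces each test $\alpha+\beta x_i$ with $i\in Y$ by $\beta$.

By the read-once condition, no $u\to t$ path tests a variable of $P_u$. So if a full path passes through $u$, the variables of $Y$ that it tests before $u$ are exactly those of $P_u\cap Y$. In particular, its $j$th test of a variable in $Y$ enters a vertex $u\in C_j$.

Fix $u\in C_j$. The full paths whose $j$th such test enters $u$ are exactly the concatenations of
\begin{itemize}
\item an $s\to u$ path that tests all of $P_u\cap Y$ and ends with a test of a variable in $Y$, and
\item a $u\to t$ path that tests all of $Y\setminus P_u$.
\end{itemize}
Their total contribution to $\Delta_Yf$ is therefore a function of the variables in $P_u\setminus Y$ times a function of the variables in $([n]\setminus P_u)\setminus Y$.
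\end{proof}

The sets $C_j$ are disjoint. Hence $\sum_j|C_j|$ is at most the number of vertices, and also at most the number of tests of variables in $Y$. The lemma is useful when the sides are large, which we arrange by choosing $Y$ at random. In the rest of this section, asymptotic notation refers to $\rho\to\infty$ and is uniform in all other parameters.

\begin{claim}
\label{cl:sample}
Let $\rho\le n$ and $\ell=\lfloor\sqrt\rho\rfloor$. Let $\mathcal P$ be a family of at most $2n^2$ subsets of $[n]$, each of size at most $5\rho$. With probability $1-o(1)$, a uniformly random $\ell$-element set $Y\subseteq[n]$ satisfies
\[
|P\cap Y|\le \ell|P|/n+\ell^{3/4}\qquad\text{for all }P\in\mathcal P.
\]
\end{claim}

\begin{proof}
If $\rho\ge n^{1/4}$, Hoeffding's inequality for sampling without replacement \cite{Hoeffding63} bounds the failure probability for one set by $\exp(-2\sqrt\ell)=\exp(-\Omega(n^{1/16}))$. If $\rho<n^{1/4}$, then
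\[
\Pr[|P\cap Y|\ge4]\le(|P|\ell/n)^4=O(n^{-5/2}),
\]
and $\ell^{3/4}\ge3$ for large $\rho$. In both cases a union bound completes the proof.
\end{proof}

\begin{lemma}
\label{lem:reduction}
Let $f:\set{0,1}^n\to\F$, let $\rho\le n$ be a positive integer, and let $0\le\sigma\le3\rho$. Suppose that for every $Y$ of size $\ell=\lfloor\sqrt\rho\rfloor$ and every $w<\rho$, the function $\Delta_Yf$ is not a sum of $w$ products with all sides of size at least $w+\sigma$. Then the number of tests in any read-once program for $f$ is at least
\[
\rho(n-\rho-2\sigma)-o(\rho n).
\]
\end{lemma}

\begin{proof}
Let $T$ be the number of tests. We may assume $T\le n^2$. Consider the sets $P_u$ and $[n]\setminus P_u$ for all vertices $u$ entered by a test, and let $\mathcal P$ consist of those of size at most $5\rho$. Let $Y$ satisfy the conclusion of Claim~\ref{cl:sample}.

Fix an integer $1\le d\le\rho$ and put $\theta_d=\ell(d+\sigma)/n+2\ell^{3/4}$. Suppose that one of the sets $P$ under consideration has $|P\setminus Y|<d+\sigma$. Then $|P|<d+\sigma+\ell\le5\rho$, so $P\in\mathcal P$. As $\ell^2\le n$, it follows that $|P\cap Y|<\theta_d$.

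Consequently, if $\theta_d\le j\le\ell-\theta_d$, all the sides in Lemma~\ref{lem:cut} have size at least $d+\sigma$, and the hypothesis forces $|C_j|\ge d$. There are at least $\ell-2\theta_d-1$ such integers $j$. Therefore
\[
\sum_j|C_j|\ \ge\ \sum_{d=1}^{\rho}(\ell-2\theta_d-1)\ =\ \frac{\ell}{n}\,\rho(n-\rho-1-2\sigma)-\rho(4\ell^{3/4}+1).
\]
So with probability $1-o(1)$, the number of tests of variables in $Y$ is at least the right-hand side. Its expectation is $T\ell/n$. Multiplying by $n/\ell$ gives the lemma.
\end{proof}

\section{Symmetric Functions and Binary Forms}
\label{sec:symmetric}

Let $R_d$ be the space of homogeneous polynomials (forms) of degree $d$ in two variables $X,Z$. A symmetric $f:\set{0,1}^n\to\F$ with values $v_0,\ldots,v_n$ defines a linear functional on $R_n$ by
\[
\phi_f(X^{n-i}Z^i)=v_i.
\]
Call $q\in R_d$, where $d\le n$, a \emph{recurrence} of $f$ if $\phi_f(qR_{n-d})=0$. For $q=\sum_ic_iX^{d-i}Z^i$ this is condition \eqref{eq:rec}, so $r(f)$ is the least degree of a nonzero recurrence. The condition is linear in $q$, so allowing coefficients in $K$ does not change $r(f)$.

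If $|Y|=\ell<n$, then $\Delta_Yf$ is symmetric and $\phi_{\Delta_Yf}(p)=\phi_f((Z-X)^\ell p)$. Thus if $q$ is a recurrence of $\Delta_Yf$, then $(Z-X)^\ell q$ is a recurrence of $f$. Also, every recurrence of $f$ of degree at most $n-\ell$ is a recurrence of $\Delta_Yf$. Hence
\begin{equation}
\label{eq:derivative}
r(f)-\ell\le r(\Delta_Yf)\le r(f).
\end{equation}

\begin{claim}
\label{cl:examples}
For $1\le k\le n$, the threshold-$k$ function, the exactly-$k$ function and the elementary symmetric polynomial of degree $k$ have order $\min(k,n-k)+1$.
\end{claim}

\begin{proof}
In all three cases $v_i=0$ for $i<k$ and $v_k=1$. Suppose that \eqref{eq:rec} holds with $r\le\min(k,n-k)$, and let $e$ be the largest index with $c_e\ne0$. Taking $i=k-e$ gives $c_e=0$, a contradiction. Conversely, $X^{n-k+1}$ is a recurrence of all three functions, and for $k<n$ they also have the recurrences $Z^k(Z-X)$, $Z^{k+1}$ and $(Z-X)^{k+1}$, respectively.
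\end{proof}

\subsection{Upper Bounds}

The upper bounds come from the standard construction of a program that reads its variables in a fixed order \cite{Nisan91}.

\begin{lemma}
\label{lem:upper}
A nonzero symmetric function of order $r$ has a read-once program with at most $r(n-r+2)$ tests. It also has one with $O(nr)$ edges and vertices.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:product}
f(x)=\phi_f\Big(\prod_{j=1}^n\big((1-x_j)X+x_jZ\big)\Big).
\end{equation}
Let $N_j\subseteq R_j$ be spaces of recurrences with $R_1N_{j-1}\subseteq N_j$. The vertices of layer $j$ are a basis of $R_j/N_j$, and the source is $1\in R_0$. The edges into layer $j$ implement multiplication by $(1-x_j)X+x_jZ$. Constant edges from layer $n$ to $t$ implement $\phi_f$.

For the first program, let $N_j$ be the space of all recurrences of degree $j$. It is defined by $n-j+1$ equations and contains all multiples of a nonzero form of degree $r$, so
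\[
\dim R_j/N_j\le\min(j+1,\,n-j+1,\,r).
\]
Write the $j$th factor as $X+x_j(Z-X)$. Then each vertex of layer $j-1$ needs only one outgoing test, labeled $x_j$, which leads to an auxiliary vertex followed by constant edges. The number of tests is at most $\sum_{j=0}^n\min(j+1,n-j+1,r)=r(n-r+2)$.

For the second program, fix a nonzero recurrence $q$ of degree $r$ with lexicographically leading monomial $Z^eX^{r-e}$, and let $N_j$ consist of the multiples of $q$. The monomials $Z^iX^{j-i}$ with $i<e$ or $j-i<r-e$ form a basis of $R_j/N_j$, of size at most $r$. Multiplication by $X$ maps all but at most one of them to basis monomials, and so does multiplication by $Z$. Each of these two maps therefore has a matrix with at most $2r$ nonzero entries, and $4r$ edges per layer suffice.
\end{proof}

\subsection{Sums of Products Give Recurrences}

For $g:\set{0,1}^A\to\F$, introduce a pair of variables $\xi_j=(a_j,b_j)$ for each $j\in A$, and put
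\[
\hat g=\sum_{x\in\set{0,1}^A}g(x)\prod_{j:\,x_j=0}a_j\prod_{j:\,x_j=1}b_j .
\]
This polynomial is linear and homogeneous in each pair. We call such a polynomial a \emph{multilinear form on $A$}. Equation \eqref{eq:sop} is equivalent to $\hat F=\sum_i\hat g_i\hat h_i$. We identify $\xi_j$ with the linear form $a_jX+b_jZ$, so that for a symmetric $F$ on $m$ variables,
\begin{equation}
\label{eq:hat}
\hat F(\xi_1,\ldots,\xi_m)=\phi_F(\xi_1\xi_2\cdots\xi_m).
\end{equation}

We need the following special case of the multihomogeneous B\'ezout theorem.

\begin{claim}
\label{cl:bezout}
For $i\in[e]$, let $G_i$ be a multilinear form over $K$ on a set $B_i\subseteq[e]$ with $i\in B_i$. Then $G_1,\ldots,G_e$ have a common zero in $(\PP^1)^e$.
\end{claim}

\begin{proof}
Let $\mathcal G$ be the vector space of all such tuples of forms, and let $\mathcal I\subseteq\mathcal G\times(\PP^1)^e$ consist of the tuples together with their common zeros. Each point of $(\PP^1)^e$ imposes $e$ independent linear conditions on $\mathcal G$. So $\mathcal I$ is a vector bundle over $(\PP^1)^e$, and it is irreducible of dimension $\dim\mathcal G$. Its projection to $\mathcal G$ has closed image, because $(\PP^1)^e$ is projective.

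The tuple $G_i=b_i\prod_{j\in B_i\setminus\set{i}}a_j$ has an isolated zero at $((1:0),\ldots,(1:0))$. By the theorem on the dimension of fibers, the image has dimension $\dim\mathcal I$. It is therefore all of $\mathcal G$.
\end{proof}

\begin{lemma}
\label{lem:recurrence}
Suppose that a symmetric function $F$ on $m\ge1$ variables is a sum of $w$ products with all sides of size at least $w$. Let $\xi_{2w+1},\ldots,\xi_m$ be any nonzero linear forms over $K$. Then there are nonzero linear forms $\xi_1,\ldots,\xi_{2w}$ with the following property: whenever $J\subseteq[m]$ indexes pairwise non-proportional forms, $\prod_{j\notin J}\xi_j$ is a recurrence of $F$.

In particular, $r(F)\le2w$.
\end{lemma}

\begin{proof}
The $2w$ sides satisfy Hall's condition. Indeed, a nonempty collection of at most $w$ sides has a union of size at least $w$. A larger collection contains both sides of some product, so its union has size $m\ge2w$. Hence the sides have distinct representatives. Since $F$ is symmetric, we may renumber the variables so that the representatives are $1,\ldots,2w$.

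Substitute the given $\xi_{2w+1},\ldots,\xi_m$. By Claim~\ref{cl:bezout}, there are nonzero $\xi_1,\ldots,\xi_{2w}$ at which all the forms $\hat g_i$ and $\hat h_i$ vanish. If we now change a single $\xi_e$, each product retains a vanishing factor. By \eqref{eq:hat},
\[
\phi_F\Big(R_1\cdot\prod_{j\ne e}\xi_j\Big)=0\qquad\text{for every }e\in[m].
\]
This already gives the required property for $J=\emptyset$. For $J\ne\emptyset$, the forms $\prod_{j\in J\setminus\set{e}}\xi_j$ with $e\in J$ are a basis of $R_{|J|-1}$, by Lagrange interpolation. Their products with $R_1$ span $R_{|J|}$, so $\phi_F\big(R_{|J|}\cdot\prod_{j\notin J}\xi_j\big)=0$.

For the last statement, choose $\xi_{2w+1},\ldots,\xi_m$ pairwise non-proportional and take $J=\set{2w+1,\ldots,m}$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, part 1]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, take $\rho=\lfloor(r-\sqrt r)/2\rfloor$ and $\sigma=0$. If $|Y|=\lfloor\sqrt\rho\rfloor$, then $r(\Delta_Yf)\ge r-\sqrt r\ge2\rho$ by \eqref{eq:derivative}. So Lemma~\ref{lem:recurrence} verifies the hypothesis of Lemma~\ref{lem:reduction}, and $L(f)\ge\rho(n-\rho)-o(\rho n)$.
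\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r(f)$. The upper bound is again Lemma~\ref{lem:upper}. If $r$ exceeds a sufficiently large absolute constant, the bound just proved gives $\Omega(nr)$ tests. Otherwise it suffices to note that a non-constant symmetric function depends on every variable, so there are at least $n$ tests.

It remains to count vertices. We may assume that $r$ is large and that the program has at most $r^2$ vertices. Let $Y$ be a random set of size $\ell=\lfloor r/2\rfloor\le n/3$. For a set $P$ of size at least $\ell/3$, Hoeffding's inequality gives
\[
\Pr\big[|P\cap Y|>|P|/2\big]\le\exp(-|P|/18)\le\exp(-\ell/54).
\]
Take a union bound over the at most $2r^2$ sets $P_u$ and $[n]\setminus P_u$. We obtain a $Y$ such that, for each of these sets, $|P\cap Y|\ge\ell/3$ implies $|P\setminus Y|\ge\ell/3$.

For $\ell/3\le j\le2\ell/3$, all the sides in Lemma~\ref{lem:cut} now have size at least $\ell/3$. If $|C_j|\le\ell/3$, then Lemma~\ref{lem:recurrence} gives $r(\Delta_Yf)\le2\ell/3$, whereas \eqref{eq:derivative} gives $r(\Delta_Yf)\ge\ell$. So each of these $\Omega(\ell)$ disjoint sets $C_j$ has more than $\ell/3$ vertices.
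\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, part 3]
Here $\F=\F_2$. The form $Z^k-X^k$ is a recurrence, so $r\le k$ and the upper bound follows from part 1.

Since $k$ is odd, $K$ contains $k$ distinct $k$th roots of unity, and $\phi_f(p)=\sum_{\zeta^k=1}p(1,\zeta)$. Let $\rho=\lfloor k-\sqrt k\rfloor$, $|Y|=\ell=\lfloor\sqrt\rho\rfloor$, $F=\Delta_Yf$ and $m=n-\ell$. Then
\[
\phi_F(p)=\sum_{\zeta^k=1,\ \zeta\ne1}(\zeta-1)^\ell\,p(1,\zeta).
\]
Suppose that $F$ is a sum of $w<\rho$ products with sides of size at least $w$. Apply Lemma~\ref{lem:recurrence}, choosing $\xi_{2w+1},\ldots,\xi_m$ not proportional to any $Z-\zeta X$ with $\zeta^k=1$. Let $J$ contain one index from each proportionality class of $\xi_1,\ldots,\xi_m$. We choose the prescribed forms pairwise non-proportional, so that $|J|\ge m-2w\ge k$.

The form $q=\prod_{j\notin J}\xi_j$ is a recurrence of $F$. For each $k$th root of unity $\zeta\ne1$, there is a $p\in R_{|J|}$ such that $p(1,\cdot)$ is nonzero at $\zeta$ and zero at the other $k$th roots of unity. From $\phi_F(qp)=0$ we get $q(1,\zeta)=0$. Thus $Z-\zeta X$ is proportional to some $\xi_j$ with $j\notin J$, and hence also to some $\xi_{j'}$ with $j'\in J$. Both indices are at most $2w$. It follows that $2w\ge2(k-1)$, a contradiction.

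Lemma~\ref{lem:reduction} with $\sigma=0$ now gives $L(f)\ge(1-o(1))k(n-k)$.
\end{proof}

\section{Lower Bounds from the Zero Pattern}
\label{sec:support}

Say that $F:\set{0,1}^m\to K$ \emph{starts at weight $k$} if it is zero on all inputs of weight less than $k$ and nonzero on all inputs of weight $k$. Both remaining results follow from the next lemma.

\begin{lemma}
\label{lem:support}
Let $0\le k\le m$. If $F$ starts at weight $k$ and is a sum of $w$ products with all sides of size at least $2w$, then $w>\min(k,m-k)$.
\end{lemma}

\subsection{Polynomials on a Slice}

Whatever the characteristic of $K$, the obstruction lies in the graded $\Q$-algebra
\[
B=\Q[y_1,\ldots,y_m]/(y_1^2,\ldots,y_m^2).
\]
Write $H_A=\sum_{j\in A}y_j$ and $H=H_{[m]}$. We use Gottlieb's theorem \cite{Gottlieb66}: for $i\le k\le m-i$, the inclusion matrix of the $i$-subsets versus the $k$-subsets of $[m]$ has rank $\binom mi$ over $\Q$. In particular, multiplication by $H$ is injective on the degree $i$ part of $B$ when $2i+1\le m$.

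\begin{claim}
\label{cl:not-divisible}
If $2w\le|A_i|\le m-2w$ for all $i\in[w]$, then $H_{A_1}\cdots H_{A_w}\notin HB$.
\end{claim}

\begin{proof}
It suffices to show that for $2w\le|A|\le m-2w$, multiplication by $H_A$ is injective on $B/HB$ in degrees less than $w$.

Write $B=B'\otimes B''$, where $B'$ is generated by the variables in $A$ and $B''$ by the others. Multiplication by $H_A$ is injective on $B'$ in degrees less than $w$. So if $U'$ is a graded complement of $H_AB'$ in $B'$, the map $U'\otimes\Q[z']\to B'$ given by $z'\mapsto H_A$ is bijective in degrees at most $w$. The same holds for $B''$, with a complement $U''$ and $z''\mapsto H-H_A$.

Hence in degrees at most $w$ we may identify $B/HB$ with
\[
U'\otimes U''\otimes\Q[z',z'']/(z'+z'').
\]
Multiplication by $z'$ is injective on this space.
\end{proof}

The next fact is standard.

\begin{claim}
\label{cl:slice}
Let $1\le w\le\min(k,m-k)$. If a multilinear $P\in\Q[y_1,\ldots,y_m]$ of degree at most $w$ vanishes at all boolean points of weight $k$, then its degree $w$ part lies in $HB$.
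\end{claim}

\begin{proof}
By Gottlieb's theorem, the multilinear monomials of degree $w$ are linearly independent on the points of weight $k$. So the space of polynomials $P$ as in the statement has dimension at most $\sum_{i<w}\binom mi$.

This space contains the multilinearization of $(H-k)Q$ for every multilinear $Q$ of degree less than $w$. If $Q\ne0$, the top part of that polynomial is the product in $B$ of $H$ with the top part of $Q$, which is nonzero. By comparing dimensions, every $P$ has this form.
\end{proof}

\subsection{Degenerating a Cycle}

Let $V=(\PP^1)^m$ over $K$, and let $\lambda\in K^*$ act on each factor by $(a:b)\mapsto(a:\lambda b)$. The fixed points correspond to the vectors $x\in\set{0,1}^m$, where $0$ stands for $(1:0)$ and $1$ for $(0:1)$. A \emph{cycle} is an integer combination of irreducible subvarieties, and it is \emph{invariant} if each of these subvarieties is. We use three standard facts, valid in every characteristic. See \cite{Fulton98} for the first two and \cite{EG98, Brion97} for the third.

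\begin{enumerate}
\item[(I)] The Chow ring of $V$ is $\Z[y_1,\ldots,y_m]/(y_j^2)$, where $y_j$ is the class of $\set{a_j=0}$. A multilinear form on $A$ is a section of a line bundle with first Chern class $H_A$. Given sections of $w$ line bundles, the product of the first Chern classes is represented by a cycle of codimension $w$ supported on the common zero set of the sections.
\item[(II)] Let $W\subseteq V$ be an irreducible subvariety, and take the closure of $\set{(\xi,\lambda):\lambda\ne0,\ \lambda\cdot\xi\in W}$ in $V\times\mathbb A^1$. Its fiber over $\lambda=0$, counted with multiplicities, is an invariant cycle with the same class as $W$.
\item[(III)] The equivariant Chow ring of $V$ is $\Z[y_1,\ldots,y_m,\tau]/(y_j^2-\tau y_j)$. An invariant cycle of codimension $w$ has a class of degree $w$ in this ring, and setting $\tau=0$ recovers its ordinary class. Restriction to a fixed point $x$ is the map $y_j\mapsto x_j\tau$. It sends the class to zero if $x$ is outside the support of the cycle.
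\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Since $F\ne0$, we have $w\ge1$. Suppose that $w\le\min(k,m-k)$, and write $\hat F=\sum_{i=1}^w\hat g_i\hat h_i$ with $\hat g_i$ a multilinear form on $A_i$. By (I), the class $H_{A_1}\cdots H_{A_w}$ is represented by a cycle supported on $\set{\hat g_1=\cdots=\hat g_w=0}$, and hence on $\set{\hat F=0}$. Apply (II) to each component to get an invariant cycle $W_0$ of the same class.

As $F$ vanishes below weight $k$, the expression $\lambda^{-k}\hat F((a_1,\lambda b_1),\ldots,(a_m,\lambda b_m))$ is a polynomial. It vanishes on each of the closures used in (II). Setting $\lambda=0$, we see that $W_0$ is supported on the zero set of
\[
\sum_{|x|=k}F(x)\prod_{j:\,x_j=0}a_j\prod_{j:\,x_j=1}b_j .
\]
At a fixed point $x$ of weight $k$ this form has the value $F(x)\ne0$. So $W_0$ avoids all these points.

Write the equivariant class of $W_0$ as an integer polynomial $P(y,\tau)$ that is homogeneous of degree $w$ and multilinear in $y$. By (III), $P(x,1)=0$ for every $x$ of weight $k$. Also by (III), the degree $w$ part of $P(y,1)$, namely $P(y,0)$, equals $H_{A_1}\cdots H_{A_w}$ in $B$. Claim~\ref{cl:slice} puts this product in $HB$, contrary to Claim~\ref{cl:not-divisible}.
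\end{proof}

\subsection{Consequences for Branching Programs}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $\kappa=\min(k,n-k)$, so that $k(n-k+1)\le n(\kappa+1)$. The function $f$ depends on every variable, which gives $n$ tests. We may therefore assume that $\kappa$ is large.

Take $\rho=\sigma=\lfloor\kappa/3\rfloor\le n/6$ and $|Y|=\ell=\lfloor\sqrt\rho\rfloor$. The function $\Delta_Yf$ on $n-\ell$ variables starts at weight $k-\ell$: on inputs of weight at most $k-\ell$, only the assignment of all ones to $Y$ can contribute to the derivative. Since $\min(k-\ell,n-k)\ge\rho$, Lemma~\ref{lem:support} verifies the hypothesis of Lemma~\ref{lem:reduction}. The number of tests is thus at least $\rho(n-3\rho)-o(\rho n)=\Omega(\kappa n)$.
\end{proof}

To apply Lemma~\ref{lem:support} to an arbitrary symmetric function, we first make a substitution that gives it the required zero pattern.

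\begin{corollary}
\label{cor:sharp}
Let $F$ be a symmetric function on $m$ variables of order $r$, where $1\le r\le m/3$. If $F$ is a sum of $w$ products with all sides of size at least $2w+r$, then $w\ge r$.
\end{corollary}

\begin{proof}
Let $q$ be a nonzero recurrence of degree $r$. Choose a basis $X',Z'$ of the linear forms over $K$ such that $X'$ does not divide $q$. Put $m'=m-r+1$, and for $c\in R_{r-1}$ define
\[
F'(x)=\phi_F\big(c\cdot (X')^{m'-|x|}(Z')^{|x|}\big),\qquad x\in\set{0,1}^{m'}.
\]
Since $\dim R_{r-1}=r$, we can choose $c\ne0$ so that $F'$ vanishes on the weights $0,\ldots,r-2$.

We claim that $F'$ does not vanish on weight $r-1$. Otherwise $q'=c\cdot(X')^{m-2r+2}$ is a recurrence of $F$ of degree $m-r+1$. Let $d=\gcd(q,q')$. It divides $c$, so its degree $e$ is less than $r$. Two coprime binary forms of degrees $\alpha$ and $\beta$ generate all forms of degree at least $\alpha+\beta-1$. For $q/d$ and $q'/d$ this bound is $m-2e$, so they generate $R_{m-e}$. Hence $dR_{m-e}$ lies in the ideal $(q,q')$, and $d$ is a recurrence of degree less than $r$, a contradiction.

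Thus $F'$ starts at weight $r-1$. By \eqref{eq:hat}, $F'$ is obtained from $\hat F$, up to a scalar, by substituting the linear factors of $c$ for $r-1$ of the arguments and $X'$ or $Z'$ for each of the others. So $F'$ is a sum of $w$ products with sides of size at least $2w$. Lemma~\ref{lem:support} gives $w>\min(r-1,m-2r+2)=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, part 2]
The upper bound follows from part 1. We may assume that $r$ is large and $r\le n/4$. Take $\rho=\lfloor r-\sqrt r\rfloor$ and $\sigma=3\rho$. For $|Y|=\lfloor\sqrt\rho\rfloor$, the function $\Delta_Yf$ has at least $3r$ variables, and by \eqref{eq:derivative} its order is between $\rho$ and $r$. For $w<\rho$ we have $w+\sigma\ge2w+r$. So Corollary~\ref{cor:sharp} verifies the hypothesis of Lemma~\ref{lem:reduction}, and
\[
L(f)\ge\rho(n-7\rho)-o(\rho n)=(1-o(1))nr.\qedhere
\]
\end{proof}

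\section{Upper Bounds in Stronger Models}
\label{sec:relax}

Theorem~\ref{thm:main} fails in each of the natural relaxations of the model.

Consider first circuits. Evaluate the product in \eqref{eq:product} along a balanced binary tree, using fast bilinear polynomial multiplication \cite{CK91}. Every non-scalar multiplication combines polynomials in disjoint sets of variables. This gives a syntactically multilinear circuit of size $\tilde O(n)$ for every symmetric function.

Next, call a $\oplus$-BP \emph{read-twice} if every path tests each variable at most twice. Call it \emph{weakly read-once} if every path that is consistent with some input tests each variable at most once. The following construction combines Chinese remaindering with the device of testing ones and zeros in separate passes (see \cite{Juk12}).

\begin{claim}
Every symmetric function has a $\oplus$-BP of size $O(n^{3/2})$ that is both read-twice and weakly read-once.
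\end{claim}

\begin{proof}
Let $p=\lceil\sqrt{n+1}\rceil$. The residues $\alpha=|x|\bmod p$ and $\beta=|x|\bmod(p+1)$ determine $|x|$, so $f(x)=c_{\alpha,\beta}$ for some matrix $c$. Let $S$ and $S'$ be the cyclic shift matrices on $\Z_p$ and $\Z_{p+1}$.

The first pass has states $\Z_p$, starts at $0$, and applies the matrices $I+x_i(S-I)$. Then an edge labeled $c_{\alpha,\beta}$ leads from each state $\alpha$ to the state $-\beta\in\Z_{p+1}$. The second pass applies the matrices $S'+(1-x_i)(I-S')$, and the target is its final state $0$.

This program computes $f$ and has $O(np+p^2)$ edges. The first pass uses only positive literals and the second only negative ones. So a path that tests a variable twice is consistent with no input.
\end{proof}

\section{Open Problems}

For majority, Theorem~\ref{thm:constant} places the optimal number of tests between $(3/16-o(1))n^2$ and $(1/4+o(1))n^2$. We were not able to close this gap. The constant $1/4$ would follow if Claim~\ref{cl:not-divisible} remained true with $(1+o(1))w$ in place of $2w$. More generally, is $L(f)=(1\pm o(1))r(n-r)$ for every symmetric function with $r\to\infty$? The optimal number of vertices is also open when $r=o(n)$.

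Jukna's question about exponential lower bounds is beyond the methods used here. Both of our arguments for sums of products intersect hypersurfaces in a space of dimension at most $n$, so neither can show that a cut has more than $n$ vertices. The min-partition rank method \cite{FLSY26} does not suffice either, since Ren \cite{Ren26} showed that, over infinite fields, multilinear branching programs of polynomial size can have full rank.

\end{document}
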